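\documentclass[letterpaper,12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Pois}{Pois}
\DeclareMathOperator{\vol}{vol}
\let\P\relax
\newcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dind}{d_n^{\mathrm{ind}}}
\newcommand{\fnorm}[1]{\lVert#1\rVert_{\mathrm{F}}}
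\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Cutoff profiles for the balanced generalized Bernoulli--Laplace model with many urns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We consider the balanced generalized Bernoulli--Laplace model with $d$ urns of $n$ balls, where both $d$ and the redistribution law may vary with $n$. We approximate its distance to stationarity, uniformly in time, by a Gaussian expression involving only the single-ball kernel. For fixed $d$, the approximation holds for every irreducible law, which removes both spectral conditions from a theorem of Goenka and Prodromidis (2026). It holds for all reversible chains if and only if $d = o(n)$. For transitive reversible chains and for the cyclic shift, it holds as long as $\log d = o(n^{1/10})$. These results follow from a comparison with independent balls, which also yields Poisson and Gumbel profiles. The proof reveals the balls in a random order and controls the last ones by an entropy inequality for simultaneous moves.
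\end{abstract}

\section{Introduction}

A sequence of Markov chains has \emph{cutoff} if its distance to equilibrium falls from nearly one to nearly zero in a period much shorter than the mixing time. The \emph{limit profile} records the shape of this fall. For the two-urn Bernoulli--Laplace model, cutoff goes back to Diaconis and Shahshahani~\cite{DS}, and the profile was found by Olesker-Taylor and Schmid~\cite{OTS}.

Goenka, Hermon, and Schmid~\cite{GHS} proposed a version with $d$ urns, driven by an arbitrary law on permutations of the urns. They proved cutoff for fixed $d$ and asked for the profile. Using a diffusion approximation, Goenka and Prodromidis~\cite{GP} obtained a Gaussian profile when $d$ and the law are fixed and the slowest eigenvalues satisfy two conditions. For growing $d$, the mean-field chain has been analyzed through representation theory: Scarabotti~\cite{Sca} proved cutoff, and Shen~\cite{Shen} found the profile. In this paper, we remove the two conditions of~\cite{GP}, allow the number of urns to grow, and determine exactly how fast it may grow for general reversible chains.

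Let $d, n \ge 2$, and let $\mu$ be a probability measure on $S_d$. There are $N = dn$ balls, $n$ of each of $d$ colors, and each of $d$ urns holds $n$ of them. Updates occur at rate $n$. In an update, we draw a uniform ball from every urn, sample an independent $\sigma \sim \mu$, and put the ball drawn from urn $j$ into urn $\sigma(j)$. The state is the table of color counts in the urns, and $d_n(t)$ is its worst-case total variation distance from stationarity at time $t$.

A single ball jumps at rate one according to the doubly stochastic matrix
\[
U_{jk} = \mu(\{\sigma \colon \sigma(j) = k\}),
\]
which we always assume to be irreducible. Let $\Pi$ be the $d \times d$ matrix with all entries $1/d$, and put
\[
P_t = e^{t(U-I)}, \qquad A_t = P_t - \Pi, \qquad s(t) = \sqrt{dn}\,\fnorm{A_t},
\]
where $\fnorm{\cdot}$ is the Frobenius norm. Let $\gamma$ be the minimum of $1 - \Re z$ over the eigenvalues $z \ne 1$ of $U$. We call $U$ \emph{transitive} if the permutations of $[d]$ that preserve it act transitively. The urn chain is reversible exactly when $\mu(\sigma) = \mu(\sigma^{-1})$ for all $\sigma$~\cite[Lemma~3.4]{GHS}. In that case $U$ is symmetric, and in particular normal.

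From now on, $n \to \infty$, and both $d$ and $\mu$ may depend on $n$. We write $\Phi$ for the standard normal distribution function.

\begin{thm}
\label{thm:main}
Suppose that one of the following holds:
\begin{enumerate}
\item $d \le \frac{1}{200} \log n$.
\item $U$ is normal and $d = o(n)$.
\item $U$ is normal and transitive, and $\log d = o(n^{1/10})$.
\end{enumerate}
Then
\begin{equation}
\label{eq:main}
\sup_{t \ge 0} \left| d_n(t) - \left( 2\Phi\Bigl(\frac{s(t)}{2}\Bigr) - 1 \right) \right| \xrightarrow[n \to \infty]{} 0.
\end{equation}
\end{thm}

No lower bound is imposed on $\gamma$ or on the weights of $\mu$. Case~1 contains \cite[Theorem~1.1]{GP} and answers \cite[Question~1.9]{GHS} for every fixed $d$. In cases~2 and~3, we have $s(t+u) \le e^{-\gamma u} s(t)$ and $s(t) \ge \sqrt{N} e^{-\gamma t}$. Hence there is cutoff at the time when $s(t) = 1$, with window $O(1/\gamma)$.

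The range in case~2 is optimal, and some restriction is needed in case~3 as well.

\begin{prop}
\label{prop:sharp}
\begin{enumerate}[(a)]
\item If $d \ne o(n)$, then \eqref{eq:main} fails for some sequence of reversible chains.
\item If $\log d \ne o(n)$, then \eqref{eq:main} fails when $\mu$ is uniform on $S_d$.
\end{enumerate}
\end{prop}

Thus the exponent $1/10$ in case~3 cannot be raised above $1$. We do not determine the best exponent, nor the best range in case~1. For the mean-field chain, Shen's theorem needs no restriction on $d$.

We deduce Theorem~\ref{thm:main} from a comparison that remains valid where the profile is no longer Gaussian. Start $n$ independent single-ball chains in each urn, and let $\dind(t)$ be the total variation distance between their joint law at time $t$ and the uniform law on $[d]^N$.

\begin{thm}
\label{thm:compare}
Let $t = t_n$ satisfy one of the following conditions:
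\begin{enumerate}[(A)]
\item $d \le \frac{1}{200} \log n$ and $s(t) = O(1)$.
\item $U$ is normal and $(1 + s(t)^2) \log^5 N = o(\sqrt{n})$.
\end{enumerate}
Then $d_n(t) - \dind(t) \to 0$. Moreover, if $U$ is normal and $d = o(n^{3/2}/\log^5 n)$, then
\[
\sup_{t \ge 0} |d_n(t) - \dind(t)| \xrightarrow[n \to \infty]{} 0.
\]
\end{thm}

\subsection{Examples}
\label{subsec:examples}

\textbf{A fixed law.} Under the two conditions of \cite[Theorem~1.1]{GP}, the value of $s$ at time $\frac{1}{2\gamma} \log n + \theta$ tends to $\kappa_U \sqrt{d}\, e^{-\gamma\theta}$, with $\kappa_U$ as defined there. This recovers their profile.

Their example with a slow Jordan block also has a profile. The urns are the binary strings of a fixed length $k \ge 2$, and a single ball shifts its string and appends a fair bit. Here $A_t = e^{-t} \sum_{i<k} t^i (U^i - \Pi)/i!$ and $\fnorm{U^{k-1} - \Pi} = 1$, so
\[
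d_n\Bigl(\tfrac12 \log n + (k-1) \log\log n + \theta\Bigr) \to 2\Phi\left( \frac{e^{-\theta}}{2^{k/2} (k-1)!} \right) - 1.
\]

\textbf{The cyclic shift on many urns.} Let $\mu$ be the point mass at a $d$-cycle, where $d \ge 3$ and $\log d = o(n^{1/10})$. Case~3 applies, and $s(t)^2 = N \sum_{k=1}^{d-1} e^{-4t \sin^2(\pi k/d)}$. In the window, only $k = 1$ and $k = d-1$ contribute. Therefore
\[
d_n\left( \frac{\log(dn) + 2\theta}{4 \sin^2(\pi/d)} \right) \to 2\Phi\bigl(e^{-\theta}/\sqrt{2}\bigr) - 1.
\]

\textbf{A hypercube of urns.} Let the urns be $\{0,1\}^k$, with $k = o(n^{1/10})$, and let $\mu$ be uniform on the $k$ coordinate flips. Then $s(t)^2 = N((1 + e^{-4t/k})^k - 1)$, and
\[
d_n\Bigl( \tfrac{k}{4} \bigl(\log(k 2^k n) + 2\theta\bigr) \Bigr) \to 2\Phi(e^{-\theta}/2) - 1.
\]

\textbf{One slow urn.} Let $0 < \eta \le 1/10$. With probability $\eta$, let $\sigma$ transpose urn $1$ with a uniformly chosen other urn. Otherwise, let $\sigma$ be a uniform permutation fixing $1$. This chain is reversible. The vector $e_1 - \ind/d$ decays at rate $\gamma = \eta d/(d-1)$, and all other nonconstant modes decay at rate at least $4\gamma$.

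Suppose that $n/d \to \kappa \in [0,\infty)$ and $d = o(n^{3/2}/\log^5 n)$, and take $t = (\log n + \theta)/\gamma$. For independent balls, the chi-square distances of those starting outside urn $1$ sum to $o(1)$. For those starting in urn $1$, the number found there at time $t$ is a sufficient statistic. It is binomial, with mean $\kappa + e^{-\theta} + o(1)$. Theorem~\ref{thm:compare} gives
\begin{equation}
\label{eq:poisson}
d_n\left( \frac{\log n + \theta}{\gamma} \right) \to \tv\bigl( \Pois(\kappa + e^{-\theta}), \Pois(\kappa) \bigr).
\end{equation}
For $\kappa = 0$, this is the Gumbel profile $1 - \exp(-e^{-\theta})$.

\subsection{Proof ideas}

We reveal the final positions of the balls in a random order. Given the trajectories of the balls already revealed, the next ball follows a time-inhomogeneous chain. Conditioning on trajectories goes back to Morris's work on the exclusion process~\cite{Mor}. The closest use of a random order is by Defant~\cite{Def}, who combines it with a logarithmic Sobolev inequality to prove cutoff for adjacent transpositions on a cycle. For recent results on cutoff and profiles for exclusion processes, see~\cite{HKS,Chen}.

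While each urn contains about $\sqrt{n}$ or more unrevealed balls, we show that the conditional kernel is close to $P_t$. Its mean can be computed exactly, so a sharp upper bound on its second moment suffices. For normal $U$, this bound is a matrix version of the inequality of Fiol and Garriga~\cite{FG}, which bounds the number of walks in a graph by a sum of powers of its degrees.

The main difficulty lies in the last $d\sqrt{n}$ balls. Fourier analysis can turn information about most cards of a deck into mixing of the whole deck, at the price of repeating the shuffle~\cite{OAI}, but a profile leaves no room for such a loss. We show instead that the entropy carried by the last balls is dissipated at a rate much larger than $\gamma$. For sequential transpositions, one could use a comparison with the complete graph, as in Alon and Kozma~\cite{AK}. Here, however, up to $d$ balls move at once, and the entropy dissipated by an update can be far smaller than the sum of the contributions of its moves. We recover additivity by first averaging over a random set of positions, and then double the density of this set repeatedly. This requires a sparse graph of moves, which we obtain by adapting the sparsification of Spielman and Teng~\cite{ST}.

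\subsubsection*{Organization}

Section~\ref{sec:dynamics} contains the estimates on the single-ball chain and on the conditional kernel. The entropy inequality is proved in Section~\ref{sec:entropy}. Section~\ref{sec:profile} derives the two theorems and Proposition~\ref{prop:sharp}.

\section{Dynamics and conditional laws}
\label{sec:dynamics}

Write $\ell = \log N$. The letters $c$ and $C$ denote positive absolute constants, whose values may change. In this section and the next, we assume that $n$ exceeds an absolute constant and that $\ell^{10} \le n$. Each hypothesis of Theorems~\ref{thm:main} and~\ref{thm:compare} implies this for large $n$.

\subsection{Basic properties}

Label the balls, and give urn $j$ the \emph{slots} $(j,1), \dots, (j,n)$. A configuration is a bijection $\omega \colon [N] \to [d] \times [n]$. Let $K$ be the group of slot permutations that preserve every urn. For $\sigma \in S_d$, let $\hat\sigma$ send $(j,1)$ to $(\sigma(j),1)$ for each $j$, and fix all other slots. An update replaces $\omega$ by $g\hat\sigma\omega$, where $g$ is uniform in $K$.

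Start with the balls of color $j$ in urn $j$, in uniformly random order, and let $f_t$ be the density at time $t$ with respect to the uniform law. It is invariant under $K$ and under relabelings that preserve colors. By \cite[Lemma~1.6]{GHS} (see also \cite[Lemma~2.1]{GP}), labels do not change the worst-case distance, so
\[
d_n(t) = \tfrac12 \norm{f_t - 1}_1.
\]
Norms of functions of $\omega$ always refer to the uniform law.

Put $L_{jk} = (e_j - e_k)(e_j - e_k)^\top$ and
\[
L = 2I - U - U^\top = \sum_{j,k} U_{jk} L_{jk}.
\]
Let $\lambda = \lambda_1 \le \dots \le \lambda_{d-1} \le 4$ be the positive eigenvalues of $L$. Define
\[
a(t) = \fnorm{A_t}^2, \qquad b(t) = a(t) + 1/N,
\]
so that $Nb(t) = 1 + s(t)^2$. We have $a'(t) = -\Tr(A_t^\top L A_t) \le 0$ and $a(t) \ge e^{-2\gamma t}$. If $U$ is normal, then $a(t) = \sum_i e^{-\lambda_i t}$.

\begin{lem}
\label{lem:single}
Let $t \ge 0$ and $0 \le \eta \le 1/2$.
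\begin{enumerate}[(a)]
\item If $U$ is normal, then $b((1-\eta)t) \le N^{2\eta} b(t)$.
\item If $d \le \frac{1}{200} \log n$, then $a(t) \le n^{0.06} e^{-1.94\gamma t}$ and $b((1-\eta)t) \le n^{1/8} N^{\eta} b(t)$.
\item If $\fnorm{A_t} \le 1/(2d)$, then $\lambda t \ge 1/(4d^3)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The function $x^{1-\eta} - x$ is nondecreasing on $[0,1/4]$. Hence it is at most $(N^{2\eta} - 1) \max\{x, N^{-2}\}$ on $[0,1]$. Sum this over $x = e^{-\lambda_i t}$.

(b) On the zero-sum subspace of $\C^d$, the matrix $U - I$ is unitarily equivalent to an upper triangular matrix $T$, with $\gamma_i := -\Re T_{ii} \ge \gamma$. Since $T + T^* \preceq 0$, we have $|T_{ij}| \le 2\sqrt{\gamma_i \gamma_j}$ for $i < j$. A diagonal conjugation turns $T$ into the matrix $T'$ with entries $100^{i-j} T_{ij}$, and
\[
\Re \langle z, T'z \rangle \le -\Bigl(1 - \frac{2}{99}\Bigr) \sum_i \gamma_i |z_i|^2 \le -0.97 \gamma \norm{z}^2.
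\]
Thus $A_t$ has operator norm at most $100^d e^{-0.97\gamma t}$. The first claim follows, as $d\,10^{4d} \le 10^{5d} \le n^{0.06}$. The second follows from the first and
\begin{equation}
\label{eq:interp}
e^{-1.9\gamma(1-\eta)t} \le b(t)^{0.95(1-\eta)} \le N^{0.05+\eta} b(t).
\end{equation}

(c) The entries of a unit $\lambda$-eigenvector $v$ of $L$ span an interval of length at least $d^{-1/2}$. So there is a nonempty proper set $S \subset [d]$ with $v_j - v_k \ge d^{-3/2}$ for all $j \in S$ and $k \notin S$. Counting the jumps out of $S$ of the stationary single-ball chain gives
\[
\frac14 \le \frac{d-1}{2d} \le \sum_{j \in S,\, k \notin S} P_t(j,k) \le t \sum_{j \in S,\, k \notin S} U_{jk} \le t d^3 \lambda. \qedhere
\]
\end{proof}

\subsection{Concentration around the single-ball kernel}

Order the balls uniformly at random, independently of the dynamics. Fix $r$ with $d\sqrt{n} \le r \le N$, and call the last $r$ balls \emph{hidden}. Let $m_j(t)$ be the number of hidden balls in urn $j$ at time $t$. Then $m(t)$ is a stationary Markov chain. Set
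\[
\bar m = r/d, \qquad \delta = \delta_r = 6\sqrt{\ell/\bar m}.
\]
Note that $1/\bar m \le \delta$ and $\ell\delta \le 6n^{-1/10}$. Call $m$ \emph{regular} if $|m_j - \bar m| \le \delta \bar m$ for all $j$. The Chernoff bound for hypergeometric variables gives
\begin{equation}
\label{eq:regular}
\P(m(t) \text{ is not regular}) \le 2d e^{-\delta^2 \bar m/3} \le N^{-10}.
\end{equation}

Let $\cF_t$ record the first $N - r$ balls in the order, the update times and permutations up to time $t$, and which of these $N-r$ balls were drawn at each update. For a given update, let $\xi_j$ indicate that the ball drawn from urn $j$ is hidden. Given the past, the $\xi_j$ are independent of one another and of $\sigma$, with means $m_j/n$. The new counts are $m'_{\sigma(j)} = m_{\sigma(j)} - \xi_{\sigma(j)} + \xi_j$.

When $\xi_j = 1$, the choice among the $m_j$ hidden balls is uniform and has no effect on $\cF_t$. Hence, given $\cF_t$, each hidden ball moves at this update according to
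\[
M = I + \Xi(\Sigma - I), \qquad \Xi = \diag(\xi_j/m_j), \qquad \Sigma_{jk} = \ind_{\{\sigma(j) = k\}},
\]
with the convention $0/0 = 0$. Observe that $m^\top M = m'^\top$.

Let $Q_t$ be the product of these matrices up to time $t$. Put $\alpha = m(0)/r$ and $\beta = m(t)/r$, and define
\[
D_t = d \bigl( \diag(\alpha) Q_t - \alpha\beta^\top \bigr), \qquad \chi_t = \sum_{i,j} \frac{D_t(i,j)^2}{d^2 \alpha_i \beta_j}.
\]
Given $\cF_t$, the initial and final urns of the first hidden ball have joint law $\alpha\beta^\top + D_t/d$. This law has marginals $\alpha$ and $\beta$, and $\chi_t$ is its chi-square distance from their product. In particular, $\fnorm{D_t} \le 2d$ and $\chi_t \le d$.

\begin{prop}
\label{prop:concentration}
If $U$ is normal or $d \le \frac{1}{200} \log n$, then for all $t \ge 0$,
\[
\E \fnorm{D_t - A_t}^2 \le C \ell \delta\, b(t) \quad \text{and} \quad \E \chi_t \le C b(t).
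\]
\end{prop}

\begin{proof}
A uniformly chosen ball starts in $i$ and ends in $j$ with probability $P_t(i,j)/d$. For a uniform ordered pair of distinct balls, the first starts in $i$ and the second ends in $j$ with probability $(n^2 - nP_t(i,j))/(N(N-1))$. Expanding $\alpha_i \beta_j$ as a sum over pairs of hidden balls, we obtain
\[
\E D_t = \frac{(r-1)N}{r(N-1)} A_t.
\]
With $v(t) = \E \fnorm{D_t}^2$, it follows that $\E \fnorm{D_t - A_t}^2 \le v(t) - a(t) + 2a(t)/r$. Also, if $m(0)$ and $m(t)$ are regular, then
\begin{equation}
\label{eq:chi-D}
(1-\delta)^2 \chi_t \le \fnorm{D_t}^2 \le (1+\delta)^2 \chi_t.
\end{equation}
In view of \eqref{eq:regular}, both assertions will follow from
\begin{equation}
\label{eq:second}
v(t) \le a(t) + C\ell\delta\, b(t).
\end{equation}

\textbf{Proof of \eqref{eq:second} for normal $U$.} Let $\cH_m$ be the space of real functions $g$ on $\{j \colon m_j > 0\}$ with $\sum_j m_j g_j = 0$, normed by $\norm{g}_m^2 = \sum_j m_j g_j^2$. Each $M$ is a contraction from $\cH_{m'}$ to $\cH_m$, and $\chi_t$ is the squared Hilbert--Schmidt norm of $Q_t \colon \cH_{m(t)} \to \cH_{m(0)}$.

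The value $(M^* g)_k$ is the average of $g$ over the previous urns of the hidden balls now in urn $k$. Therefore
\[
\norm{g}_m^2 - \norm{M^* g}_{m'}^2 = \sum_{j \colon \xi_j = 1} \Bigl( 1 - \frac{1}{m'_{\sigma(j)}} \Bigr) (g_j - g_{\sigma(j)})^2.
\]
If $\xi_j = 1$, then $m'_{\sigma(j)} \ge m_{\sigma(j)}$. Given a regular $m$, the right side thus has mean at least $(1-2\delta) \bar m\, g^\top L g/n$. Moreover, $\norm{g}_m^2 \le (1+\delta) \bar m \norm{(I-\Pi)g}^2$. By the min--max principle, the $i$th largest eigenvalue of $\E[MM^* \mid m]$ is at most
\[
\vartheta_i := 1 - (1-3\delta)\lambda_i/n.
\]
The same bound holds for $\E[M^* M \mid m']$ when $m'$ is regular. Indeed, the set of hidden slots is uniform, and remains uniform and independent of $\sigma$ after $\hat\sigma$ is applied. So $(m', M^*, m)$ is a stationary update of the model driven by $\sigma^{-1}$, which has the same matrix $L$.

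We now iterate these one-step bounds. For a family $G = (G_m)$ of operators on the spaces $\cH_m$, define
\[
\tr G = \E \Tr G_m, \qquad \Psi(G)_m = \E[M G_{m'} M^* \mid m].
\]
For $G \succeq 0$, let $G^\downarrow$ be the nonincreasing function on $[0,\infty)$ in which each eigenvalue of each $G_m$ occupies an interval of length $\P(m(0) = m)$, extended by zero. Diagonalizing $G$ shows that
\begin{equation}
\label{eq:kyfan}
\int_0^y G^\downarrow = \max \{ \tr(XG) \colon 0 \preceq X \preceq I,\ \tr X \le y \}.
\end{equation}
Let $\vartheta$ be the step function that equals $1$ on an interval of length $dN^{-10}$, then takes the values $\vartheta_1, \dots, \vartheta_{d-1}$ on intervals of length one, and then vanishes. By \eqref{eq:regular}, the rearrangements of $\E[MM^* \mid m]$ and of $\E[M^* M \mid m']$ are both at most $\vartheta$. Consequently, whenever $0 \preceq X, Y \preceq I$,
\[
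\tr(X\Psi(Y)) \le \min \{ \tr(X\Psi(I)), \tr \Psi(Y) \} \le \int_0^{\min\{\tr X, \tr Y\}} \vartheta.
\]
Apply this to the spectral projections $Y = \ind_{\{G > z\}}$ and integrate over $z > 0$. By \eqref{eq:kyfan},
\[
\int_0^y \Psi(G)^\downarrow \le \int_0^y \vartheta\, G^\downarrow \qquad \text{for all } y \ge 0.
\]
Since $\vartheta \ind_{[0,y)}$ is a nonnegative combination of indicators of initial intervals, induction gives $\int_0^y \Psi^k(I)^\downarrow \le \int_0^y \vartheta^k$ for all $k \ge 1$. Hence $\tr \Psi^k(I) \le dN^{-10} + \sum_i \vartheta_i^k$, which is also true for $k = 0$.

The left side is the mean of $\chi_t$ given that there are $k$ updates. Averaging over $k \sim \Pois(nt)$ and using Lemma~\ref{lem:single}(a),
\[
\E \chi_t \le dN^{-10} + a((1-3\delta)t) \le dN^{-10} + a(t) + (N^{6\delta} - 1) b(t).
\]
Together with \eqref{eq:regular} and \eqref{eq:chi-D}, this proves \eqref{eq:second}.

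\textbf{Proof of \eqref{eq:second} for $d \le \frac{1}{200} \log n$.} An update replaces $D_u$ by $D_u M$. The rows of $D_u$ sum to zero, and its $j$th column vanishes if $m_j(u) = 0$. Hence $(D_u A_{t-u})_{0 \le u \le t}$ is a martingale ending at $D_t$, with jumps $D_{u-} \Xi (\Sigma - I) A_{t-u}$. Averaging over the randomness of one update gives
\[
n \E \fnorm{D_u \Xi}^2 = \sum_j \frac{\norm{D_u e_j}^2}{m_j(u)}, \qquad \E \fnorm{(\Sigma - I) A_{t-u}}^2 = |a'(t-u)|.
\]
Also, $D_0 = d(\diag(\alpha) - \alpha\alpha^\top)$ has operator norm at most $d \max_i \alpha_i$. Summing the squared jumps, and using \eqref{eq:regular} and $\int_0^\infty |a'| \le d$, we get
\begin{equation}
\label{eq:volterra}
v(t) \le (1+\delta)^2 a(t) + N^{-2} + \frac{2}{\bar m} \int_0^t v(t-u) |a'(u)| \,\dd u.
\end{equation}

Let $\zeta(t) = e^{-1.9\gamma t} + 1/N$ and $V = \sup_t v(t)/\zeta(t) < \infty$. Integration by parts and Lemma~\ref{lem:single}(b) give $\int_0^\infty e^{1.9\gamma u} |a'(u)| \,\dd u \le 50 n^{0.06}$. So the last term in \eqref{eq:volterra} is at most $100 n^{0.06} V \zeta(t)/\bar m$. As $\bar m \ge \sqrt{n}$, this first shows that $V \le Cn^{0.06}$. By \eqref{eq:interp}, the last term is then at most $Cn^{0.18} b(t)/\bar m \le C\delta\, b(t)$, as required.
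\end{proof}

\section{An entropy inequality}
\label{sec:entropy}

For a density $f$ on configurations, let $H(f)$ be the mean of $f \log f$ under the uniform law. Then $0 \le H(f) \le N^2$. For a group $G$ of slot permutations, let $E_G f(\omega)$ be the average of $f(g\omega)$ over $g \in G$, and put
\[
\Ent_G(f) = H(f) - H(E_G f).
\]
By Jensen's inequality, this is nonnegative and increases with $G$. If $G$ and $G'$ act on disjoint sets of slots, then
\begin{equation}
\label{eq:chain}
\Ent_{G \times G'}(f) = \Ent_{G'}(f) + \Ent_G(E_{G'} f).
\end{equation}
When $G$ consists of all permutations of a set $B$ of slots, we write $E_B$ and $\Ent_B$.

An update with permutation $\sigma$ decreases $H(f)$ by exactly
\[
\cD_\sigma(f) := \Ent_{\hat\sigma^{-1} K \hat\sigma}(f).
\]
Put $\cD(f) = \sum_\sigma \mu(\sigma) \cD_\sigma(f)$. Finally, let $r_0 = d\lceil \sqrt{n} \rceil$, and let $\Delta(f)$ be the average of $\Ent_B(f)$ over all sets $B$ of $r_0$ slots. The following bound holds for every irreducible $\mu$.

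\begin{prop}
\label{prop:entropy}
Every $K$-invariant density $f$ satisfies
\[
\Delta(f) \le \frac{C \ell^5 \sqrt{n}}{\lambda} \cD(f) + N^{-8}.
\]
\end{prop}

We begin by selecting a sparse family of moves. The decomposition and the sampling rates follow~\cite{ST}. The difference is that moves belonging to one permutation are sampled together and incur a single cost.

\begin{lem}
\label{lem:sparse}
Let $(c_\sigma)_{\sigma \in S_d}$ be nonnegative numbers. There are finitely many permutations $\sigma_i$, weights $w_i > 0$, and sets of arcs $F_i \subseteq \{(j, \sigma_i(j)) \colon \sigma_i(j) \ne j\}$ with the following properties.
\begin{enumerate}[(i)]
\item $\sum_i w_i \sum_{(j,k) \in F_i} L_{jk} \succeq I - \Pi$.
\item $\sum_i w_i c_{\sigma_i} \le C\ell^2 \lambda^{-1} \sum_\sigma \mu(\sigma) c_\sigma$.
\item Each arc of each $F_i$ can be assigned to one of its endpoints, called its owner, so that no urn owns more than $C\ell^4$ arcs in total.
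\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Reduction to a multigraph.} For $j \ne k$, let $u^\circ_{jk} = \lfloor 4dU_{jk}/\lambda \rfloor$ and $u_{jk} = \min\{u^\circ_{jk}, 2d^4\}$. Since $\sum_{j \ne k} L_{jk} = 2d(I-\Pi)$, we have $L^\circ := \sum u^\circ_{jk} L_{jk} \succeq 2d(I - \Pi)$. We claim that
\begin{equation}
\label{eq:capped}
\sum_{j \ne k} u_{jk} L_{jk} \succeq d(I - \Pi).
\end{equation}
Given $v \perp \ind$, solve $L^\circ z = v$ and consider the flow $\phi_{jk} = u^\circ_{jk}(z_j - z_k)$. It satisfies $\sum \phi_{jk}(e_j - e_k) = v$ and $\sum \phi_{jk}^2/u^\circ_{jk} \le \norm{v}^2/(2d)$. Summing the first identity over a superlevel set of $z$ shows that $|\phi_{jk}| \le \sum_i |v_i| \le \sqrt{d} \norm{v}$. Hence $\sum \phi_{jk}^2/u_{jk} \le \norm{v}^2/d$. Applying Cauchy--Schwarz to $\norm{v}^2 = \sum \phi_{jk}(v_j - v_k)$ proves \eqref{eq:capped}.

Form the multigraph with $u_{jk}$ copies of the arc $(j,k)$. It has at most $2d^6$ arcs. Degrees, volumes, and cuts below ignore orientations.

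\textbf{Decomposition into expanders.} Let $h = 1/(4\log_2(4d^6))$. Start with the whole multigraph as one piece. As long as some piece has a vertex set $S$ with at most half its volume and fewer than $h \vol(S)$ boundary arcs, delete those arcs and split the piece. Charge $h$ to each arc endpoint in $S$. An endpoint is charged at most $\log_2(4d^6)$ times, so at most half of the arcs are deleted.

Call the resulting family of vertex-disjoint pieces a \emph{layer}, and repeat the procedure on the deleted arcs. This partitions the arcs into at most $C\ell$ layers. Each piece has conductance at least $h$. By Cheeger's inequality, its Laplacian $L'$ satisfies
\begin{equation}
\label{eq:cheeger}
v^\top L' v \ge \frac{h^2}{2} \min_{z \in \mathbb{R}} \sum_j \deg(j) (v_j - z)^2,
\end{equation}
where the sum and the degrees refer to that piece.

\textbf{Sampling.} Let $\Lambda_0$ be a large constant multiple of $\ell^3$, and let $q = \lceil 4d\Lambda_0/\lambda \rceil$. Fix a layer, with multiplicities $u'_{jk}$. For each of its arcs, set
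\[
y_{jk} = \min\{\deg(j), \deg(k)\}/\Lambda_0,
\]
and let an endpoint of smaller degree be the owner. Sample $q$ independent pairs $(\sigma_i, x_i)$, where $\sigma_i \sim \mu$ and $x_i$ is independent and uniform on $[0,q]$. Let $F_i$ consist of the arcs $(j,k)$ of the layer for which
\[
k = \sigma_i(j) \quad \text{and} \quad x_i \le \frac{u'_{jk}}{U_{jk} y_{jk}}.
\]
The threshold is at most $q$, so $(j,k)$ is selected $u'_{jk}/y_{jk}$ times on average.

For a piece of the layer, let $Y_i$ be the sum of $y_{jk} L_{jk}$ over the arcs of $F_i$ in that piece. Then $\E \sum_i Y_i = L'$. Every urn meets at most two arcs of $F_i$. Thus $v^\top Y_i v \le 4\Lambda_0^{-1} \sum_j \deg(j) (v_j - z)^2$ for every $z$, and \eqref{eq:cheeger} gives $Y_i \preceq C\ell^2 \Lambda_0^{-1} L'$.

The matrix Chernoff bound \cite[Theorem~1.1]{Tro} states that if independent positive semidefinite $k \times k$ matrices have norms at most $R$ and their sum has mean $I$, then the sum dominates $I/2$ except with probability $ke^{-1/(8R)}$. Applying it on the range of $L'$, we get $\sum_i Y_i \succeq L'/2$ except with probability $de^{-c\Lambda_0/\ell^2}$.

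In one layer, an urn owns at most $\Lambda_0$ selected arcs on average, and at most two from each sample. So it owns more than $2\Lambda_0$ with probability at most $e^{-\Lambda_0/6}$. With probability at least $3/4$, none of these exceptions occurs in any layer. This gives (iii).

Put $w_i = \min\{8/(\lambda x_i), 4d^5\}$. Every $(j,k) \in F_i$ has $2y_{jk}/d \le w_i$, so (i) follows from \eqref{eq:capped} on summing over all pieces of all layers. Finally, each layer has expected cost
\[
\E \sum_i w_i c_{\sigma_i} = \int_0^q \min\Bigl\{ \frac{8}{\lambda x}, 4d^5 \Bigr\} \dd x \sum_\sigma \mu(\sigma) c_\sigma \le \frac{C\ell}{\lambda} \sum_\sigma \mu(\sigma) c_\sigma.
\]
By Markov's inequality, (ii) holds with probability at least $1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
For slots $x, y$ and a density $g$, let $g^{xy}(\omega) = g((x\,y)\omega)$ and $\nabla_{xy}(g) = \norm{\sqrt{g} - \sqrt{g^{xy}}}_2$. We use the bounds
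\begin{equation}
\label{eq:lsi}
\Ent_{\{x,y\}}(g) \ge \frac14 \nabla_{xy}(g)^2, \qquad \Ent_B(g) \le \frac{C \log |B|}{|B|} \sum_{x,y \in B} \nabla_{xy}(g)^2.
\end{equation}
The first holds because the entropy of $g$ is at least the variance of $\sqrt{g}$. The second is the logarithmic Sobolev inequality for random transpositions~\cite{DSC,LY}, applied on each orbit. Also, $(\sqrt{u} - \sqrt{v})^2$ is jointly convex. Hence $\nabla_{xy}(g)$ does not increase when $g$ is averaged over a group that fixes $x$ and $y$.

\textbf{Distances between urns.} For $T \subseteq [d]$, define
\[
g_T = E_{T \times \{1,2\}} f, \qquad \rho_T(j,k) = \nabla_{(j,3)(k,3)}(g_T), \qquad W(T) = \frac1d \sum_{j,k} \rho_T(j,k)^2.
\]
The function $\rho_T$ decreases as $T$ grows. By $K$-invariance, the two indices $3$ may be replaced by any indices that are at least $3$.

The transposition of the ends of a path is a product of transpositions along the path, each used at most twice. So the shortest-path pseudometric $\bar\rho_T$ generated by $\rho_T$ satisfies $\bar\rho_T \le \rho_T \le 2\bar\rho_T$. By Bourgain's theorem~\cite{Bou}, every metric on at most $d$ points embeds in Euclidean space with distortion at most $C\log d$. Take the family of Lemma~\ref{lem:sparse} for $c_\sigma = \cD_\sigma(f)$, and apply (i) to each coordinate of an embedding of $\bar\rho_T$. This gives
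\begin{equation}
\label{eq:poincare}
W(T) \le C\ell^2 \sum_i w_i \sum_{e \in F_i} \rho_T(e)^2.
\end{equation}
(Embeddings are used in a similar way by Kahale~\cite{Kah}.)

Now let $B \subseteq [d] \times \{3, \dots, n\}$. By \eqref{eq:chain}, $\Ent_B(f) \le \Ent_{T \times \{1,2\}}(f) + \Ent_B(g_T)$. Apply \eqref{eq:lsi} to the last term, and route every pair through a uniformly chosen urn. We obtain
\begin{equation}
\label{eq:add}
\Ent_B(f) \le \Ent_{T \times \{1,2\}}(f) + C\ell \sum_{(j,x) \in B} \frac1d \sum_k \rho_T(j,k)^2.
\end{equation}

\textbf{A lower bound on the dissipation.} Let $F$ be a set of arcs $(j, \sigma(j))$ with $\sigma(j) \ne j$. For $e \in F$, let $T_e \subseteq [d]$ contain both endpoints of every other arc of $F$. We claim that
\begin{equation}
\label{eq:dissipation}
\sum_{e \in F} \rho_{T_e}(e)^2 \le 4\cD_\sigma(f).
\end{equation}
Associate with the arc $(j,k)$ the transposition of the slots $(j,1)$ and $(k,2)$. These transpositions are disjoint and belong to $\hat\sigma^{-1} K \hat\sigma$. Order $F$, and let $f_e$ be the average of $f$ over the group generated by the transpositions preceding $e$. By \eqref{eq:chain} and \eqref{eq:lsi},
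\[
4\cD_\sigma(f) \ge \sum_{e = (j,k) \in F} \nabla_{(j,1)(k,2)}(f_e)^2.
\]
The preceding transpositions fix $(j,1)$, $(k,2)$, $(j,3)$, and $(k,3)$. So the $K$-invariance of $f$ lets us replace the first two of these slots by the last two. Averaging $f_e$ over the permutations of $T_e \times \{1,2\}$ yields $g_{T_e}$, and can only decrease the resulting term. This proves \eqref{eq:dissipation}.

\textbf{Averaging over a random set.} For $X \subseteq [d]$, let $T(X)$ consist of $X$ and the owners of all selected arcs whose other endpoint is in $X$. Let $X_p$ contain each urn independently with probability $p$, and write $T_p = T(X_p)$. By (iii),
\begin{equation}
\label{eq:marginal}
\P(j \in T_p) \le C\ell^4 p \qquad \text{for all } j.
\end{equation}
Split each $F_i$ into the arcs owned by their tails and those owned by their heads. Within either class $F'$, the endpoints $z(e)$ that are not owners are distinct. Apply \eqref{eq:dissipation} to $\{e \in F' \colon z(e) \in X_p\}$, with $T_e = T(X_p \setminus \{z(e)\})$. The set $T_e$ is contained in $T_p$ and is independent of the event $z(e) \in X_p$. Taking expectations,
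\[
p \sum_{e \in F'} \E \rho_{T_p}(e)^2 \le 4\cD_{\sigma_i}(f).
\]
Combining this with \eqref{eq:poincare} and (ii), we find that
\begin{equation}
\label{eq:scale}
p\, \E W(T_p) \le \Theta := \frac{C\ell^4}{\lambda} \cD(f) \qquad \text{for all } 0 < p \le 1.
\end{equation}

\textbf{Doubling the density.} Let $Z(p) = \E \Ent_{T_p \times \{1,2\}}(f)$. For $p \le 1/2$, apply \eqref{eq:add} with $T = T_p$ and $B = T' \times \{3,4\}$, where $T'$ is an independent copy of $T_{2p}$. By $K$-invariance, \eqref{eq:marginal}, and \eqref{eq:scale},
\[
Z(2p) \le Z(p) + C\ell^5 \Theta.
\]
Let $p_0$ be the largest power of two not exceeding $1/(2d)$. Then $T_{p_0}$ is empty with probability at least $1/2$, so $p_0 W(\emptyset) \le 2\Theta$. Taking $T = \emptyset$ in \eqref{eq:add} gives $Z(p_0) \le C\ell^5 \Theta$. After at most $C\ell$ doublings, we reach
\[
\Ent_{[d] \times \{1,2\}}(f) = Z(1) \le C\ell^6 \Theta.
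\]

Finally, let $B$ be a uniform set of $r_0$ slots. By \eqref{eq:regular}, except with probability $N^{-10}$, it has at most $n-2$ slots in each urn. An element of $K$ then moves it into $[d] \times \{3, \dots, n\}$. Using \eqref{eq:add} with $T = [d]$ and \eqref{eq:scale} with $p = 1$, we conclude that
\[
\Delta(f) \le C(\ell^6 + \ell\sqrt{n}) \Theta + N^{-8}.
\]
Since $\ell^5 \le \sqrt{n}$, the proposition follows.
\end{proof}

\section{The cutoff profile}
\label{sec:profile}

Let $I_k$ be the color of the $k$th ball in the random order, and let $J_k$ be its urn at time $t$. Let $S$ be the set of the last $r_0$ balls, and let $f_t^S$ be the average of $f_t$ over all relabelings of $S$. Define
\[
\bar d_n(t) = \tfrac12 \E \norm{f_t^S - 1}_1, \qquad \bar H(t) = \E H(f_t^S).
\]
If we observe the first $N - r_0$ balls and their slots, the likelihood ratio against a uniform configuration is $f_t^S$. By the symmetries of $f_t$, it depends only on $(I_k, J_k)_{k \le N - r_0}$. Hence $\bar d_n(t)$ and $\bar H(t)$ are the total variation distance and the relative entropy between the law of this sequence and its law under a uniform configuration.

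Under a uniform configuration, the conditional law of $(I_k, J_k)$ given the preceding pairs is $\alpha\beta^\top$. Here $\alpha$ and $\beta$ are as in Section~\ref{sec:dynamics} with $r = N - k + 1$, and they are determined by the preceding pairs.

We first show that the last $r_0$ balls can be ignored.

\begin{lem}
\label{lem:last}
Under condition (A) or (B), we have $d_n(t) - \bar d_n(t) \to 0$.
\end{lem}

\begin{proof}
The chain rule, convexity of relative entropy, and Proposition~\ref{prop:concentration} give
\begin{equation}
\label{eq:Hbar}
\bar H(w) \le CNb(w) \qquad \text{for all } w \ge 0.
\end{equation}
Write $H(w) = H(f_w)$. For each $\omega$, the set $\omega(S)$ is a uniform set of $r_0$ slots, so
\[
\Delta(f_w) = H(w) - \bar H(w).
\]
This is the average over $S$ of the relative entropy of $f_w$ with respect to $f_w^S$. Relabeling commutes with the dynamics, so $\Delta(f_w)$ is nonincreasing in $w$. By Pinsker's inequality, it suffices to prove that $\Delta(f_t) \to 0$.

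Convexity of $H$ gives $H'(w) \le -n\cD(f_w)$ for $w > 0$. Proposition~\ref{prop:entropy} therefore yields
\begin{equation}
\label{eq:ode}
H(w) - \bar H(w) \le -\tau H'(w) + N^{-8}, \qquad \tau = \frac{C\ell^5}{\lambda\sqrt{n}}.
\end{equation}
Put $u = t/\ell$, and set $R = n^{1/8}$ under (A) and $R = 1$ under (B). By Lemma~\ref{lem:single},
\begin{equation}
\label{eq:back}
b(t-w) \le R e^{2w/u} b(t) \qquad \text{for } 0 \le w \le t/2.
\end{equation}
Under (A), Lemma~\ref{lem:single}(c) gives $\lambda u \ge 1/(4d^3\ell)$ for large $n$. Under (B), we have $Ne^{-\lambda t} \le s(t)^2 \le \sqrt{N}$ for large $n$, so $\lambda u \ge 1/2$. In both cases,
\begin{equation}
\label{eq:lag}
R (1 + s(t)^2) \frac{\tau}{u} \to 0.
\end{equation}

In particular, we may assume that $u \ge 8\tau$ and $\ell \ge 4$. Solving \eqref{eq:ode} on $[t/2, t-u]$, and inserting \eqref{eq:Hbar} and \eqref{eq:back}, gives
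\[
H(t-u) \le e^{-t/(4\tau)} N^2 + N^{-8} + \frac1\tau \int_0^{t/2-u} e^{-w/\tau} \bar H(t-u-w) \,\dd w \le CR(1 + s(t)^2).
\]
Integrating \eqref{eq:ode} over $[t-u,t]$ now gives $\Delta(f_t) \le (\tau/u) H(t-u) + N^{-8}$, which tends to zero by \eqref{eq:lag}.
\end{proof}

For the other balls, we use a simple form of the Hellinger process bounds in \cite[Chapter~V]{JS}.

\begin{lem}
\label{lem:hellinger}
Let $\P$ and $\Q$ be laws of a finite sequence in a finite set. Let $p_k$ and $q_k$ be their conditional laws for the $k$th term, defined for every history, and put $h_k = \frac12 \sum_x (\sqrt{p_k(x)} - \sqrt{q_k(x)})^2$. Then, for every $\eps > 0$,
\[
\tv(\P, \Q) \le \eps^{-1} \E_\P \sum_k h_k + \sqrt{2\eps}.
\]
\end{lem}

\begin{proof}
We may assume that $\eps < 1$. Let $\P'$ use $p_k$ when $h_1 + \dots + h_k \le \eps$, and $q_k$ otherwise. Then $\tv(\P, \P') \le \P(\sum_k h_k > \eps)$. The corresponding quantities $h'_k$ for $\P'$ and $\Q$ always sum to at most $\eps$. The affinity $\sum \sqrt{\P'\Q}$ is the mean of $\prod_k (1 - h'_k)$ under the law whose conditional laws are proportional to $\sqrt{p'_k q_k}$. It is thus at least $1 - \eps$, which implies $\tv(\P', \Q) \le \sqrt{2\eps}$.
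\end{proof}

Define
\[
\cN(t) = n \sum_{i,j} \bigl( \sqrt{P_t(i,j)} - d^{-1/2} \bigr)^2.
\]

\begin{lem}
\label{lem:first}
If condition (A) or (B) holds and $\cN(t) = O(1)$, then $\bar d_n(t) - \dind(t) \to 0$.
\end{lem}

\begin{proof}
We define three laws for a sequence $(I_k, J_k, J'_k)_{k \le N}$. Given the first $k-1$ terms, determine $\alpha$ and $\beta$ from the pairs $(I_l, J_l)_{l < k}$ as above. Let $\pi_k$ be the law under which $I_k \sim \alpha$ and, independently, $(J_k, J'_k)$ is a maximal coupling of $\beta$ with the uniform law on $[d]$. Let $\P_0$ have these conditional laws.

For $k \le N - r_0$, let $\bar D$ be the conditional mean of $D_t$, with $r = N-k+1$, given $(I_l, J_l)_{l<k}$ in the urn chain. Set
\[
\varphi_k(i,j,j') = 1 + \frac{\bar D(i,j)}{d\alpha_i\beta_j}, \qquad \psi(i,j,j') = 1 + dA_t(i,j').
\]
For $k > N - r_0$, set $\varphi_k = 1$. Let $\P$ and $\Q$ have conditional laws $\varphi_k \pi_k$ and $\psi\pi_k$, respectively.

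Under $\P$, the first $N - r_0$ pairs $(I_k, J_k)$ have their law in the urn chain, and the density of $\P$ with respect to $\P_0$ depends only on them. Under $\P_0$, the $J'_k$ are independent and uniform, and independent of the colors. Therefore
\[
\tv(\P, \P_0) = \bar d_n(t), \qquad \tv(\Q, \P_0) = \dind(t).
\]
It remains to prove that $\tv(\P, \Q) \to 0$.

For $k \le N - r_0$, write
\[
\varphi_k - \psi = \frac{\bar D(i,j) - A_t(i,j)}{d\alpha_i\beta_j} + dA_t(i,j) \Bigl( \frac{1}{d^2\alpha_i\beta_j} - 1 \Bigr) + d \bigl( A_t(i,j) - A_t(i,j') \bigr).
\]
Suppose that $r\alpha$ and $r\beta$ are regular. For each $j$, the events $\{J_k = j \ne J'_k\}$ and $\{J'_k = j \ne J_k\}$ then have $\pi_k$-probability at most $\delta_r/d$. Hence
\[
\norm{\varphi_k - \psi}_{L^2(\pi_k)}^2 \le C \fnorm{\bar D - A_t}^2 + C\delta_r a(t).
\]
Without regularity, the left side is still at most $4d$. By \eqref{eq:regular}, Jensen's inequality, and Proposition~\ref{prop:concentration}, its $\P$-mean is at most $C\ell\delta_r b(t)$. For $k > N - r_0$, its mean is $a(t)$, because each $I_k$ is uniform under $\P$. Since $\sum_r \delta_r \le CN\sqrt{\ell/n}$, we obtain
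\[
\cE := \sum_k \E_\P \norm{\varphi_k - \psi}_{L^2(\pi_k)}^2 \le \frac{C\ell^{3/2}}{\sqrt{n}} (1 + s(t)^2) \to 0.
\]

For $x, y \ge 0$, considering the cases $y \ge 1/2$ and $y < 1/2$ shows that
\[
(\sqrt{x} - \sqrt{y})^2 \le 2(x-y)^2 + 4|x-y|\,|\sqrt{y} - 1|.
\]
Moreover, $\sum_k \E_\P \norm{\sqrt{\psi} - 1}_{L^2(\pi_k)}^2 = \cN(t)$. By Cauchy--Schwarz,
\[
\E_\P \sum_k h_k \le \cE + 2\sqrt{\cE \cN(t)} \to 0,
\]
and Lemma~\ref{lem:hellinger} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
We have the elementary bounds
\begin{equation}
\label{eq:N}
1 - \dind(t) \le e^{-\cN(t)/2}, \qquad s(t)^2 \le 8\cN(t) + \frac{2d}{n} \cN(t)^2.
\end{equation}
The first holds because Hellinger affinity is multiplicative and is at least one minus the total variation distance. The second follows from $|A_t(i,j)| \le x^2 + 2x/\sqrt{d}$, where $x = |\sqrt{P_t(i,j)} - d^{-1/2}|$.

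Let $t = t_n$ satisfy (A) or (B), or let it be arbitrary in the setting of the final assertion. By passing to subsequences, we may assume that $\dind(t)$ converges.

If the limit is less than one, then $\cN(t) = O(1)$ and $s(t)^2 = O(1 + d/n)$ by \eqref{eq:N}. In particular, (B) holds in the setting of the final assertion. Lemmas~\ref{lem:last} and~\ref{lem:first} now give $d_n(t) - \dind(t) \to 0$.

If the limit is one, fix $\eps \in (0,1)$ and choose $t' \ge t$ with $\dind(t') = 1 - \eps$. Since $s(t') \le s(t)$, the previous case applies at $t'$. Hence $d_n(t) \ge d_n(t') \to 1 - \eps$. As $\eps$ is arbitrary, $d_n(t) \to 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to consider subsequences and times $t = t_n$ along which $s(t)$ tends to some $s \in [0,\infty]$. Suppose first that $s < \infty$. Then (A) or (B) holds, so we may replace $d_n(t)$ by $\dind(t)$.

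Under the uniform law, the likelihood ratio of the independent balls is $Z = \prod_{k=1}^N (1 + Y_k)$. Here $Y_k = dA_t(i_k, J'_k)$, where $i_k$ is the color of ball $k$ and the $J'_k$ are independent and uniform. The $Y_k$ are independent and centered, and their variances sum to $s(t)^2$.

In cases~1 and~2, we have $|Y_k| \le d\fnorm{A_t} = s(t)\sqrt{d/n} \to 0$. In case~3, all rows of $A_t$ have the same norm, so $|Y_k| \le s(t)/\sqrt{n} \to 0$. Lindeberg's theorem and a Taylor expansion show that $\log Z$ converges in law to a normal variable with mean $-s^2/2$ and variance $s^2$. Consequently,
\[
\dind(t) = \E(1 - Z)_+ \to 2\Phi(s/2) - 1.
\]

If $s = \infty$, fix $x > 0$ and choose $t' \ge t$ with $s(t') = x$. Then $d_n(t) \ge d_n(t') \to 2\Phi(x/2) - 1$. Letting $x \to \infty$ gives $d_n(t) \to 1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(a) Pass to a subsequence on which $n/d \to \kappa < \infty$, and use the chain with one slow urn from Section~\ref{subsec:examples}.

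Suppose that $\kappa > 0$. At the time in \eqref{eq:poisson}, we have $s(t) \to s := e^{-\theta}/\sqrt{\kappa}$. Both Poisson laws give mass at least $e^{-\kappa - s\sqrt{\kappa}}$ to zero, so the limit of $1 - d_n(t)$ is at least this large. On the other hand, \eqref{eq:main} would make the limit $2 - 2\Phi(s/2) \le e^{-s^2/8}$. These bounds are incompatible for large $s$.

Suppose that $\kappa = 0$. Fix $n$ and $d$, take $t = \ell/(2\gamma)$, and let $\eta \to 0$, so that $s(t) \to 1$. With probability tending to one, no ball enters or leaves urn $1$ during the first or last $\eta^{-1/2}$ units of time, and the other urns equilibrate in each of these periods. Every limit point of $f_t$ is therefore invariant under permuting the slots outside urn $1$, and under relabeling the balls of colors other than $1$. Together with the symmetries of $f_t$, this shows that it depends only on the number of balls of color $1$ in urn $1$. The mean of this number is $n/d$ at stationarity, and at most $n/d + s(t)\sqrt{n/d}$ at time $t$. Thus
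\[
\limsup_{\eta \to 0} d_n(t) \le n/d + \sqrt{n/d}.
\]
Choosing $\eta = \eta_n$ small enough gives $s(t) \to 1$ and $d_n(t) \to 0$, contrary to \eqref{eq:main}.

(b) Here $s(t) = \sqrt{N(d-1)}\, e^{-t}$. Let $t$ be the time with $s(t) = 1$. Then $t \ge \log d$, so $n/t$ is bounded along a subsequence. Fix $u > 0$. The probabilities of $k$ updates by times $t-u$ and $t$ have ratio $e^{nu}(1 - u/t)^k$. For $k \le nt + 2\sqrt{nt}$ and large $n$, this ratio is at least $e^{-C'(u + u^2)}$, where $C'$ depends only on the bound for $n/t$. By Chebyshev's inequality, larger values of $k$ have probability at most $1/4$ at time $t$. Hence
\[
1 - d_n(t-u) \ge e^{-C'(u+u^2)} \Bigl( \frac34 - d_n(t) \Bigr).
\]
If \eqref{eq:main} held, then $d_n(t)$ would tend to $2\Phi(1/2) - 1 < 1/2$, and the left side would have a limit of at most $\exp(-e^{2u}/8)$. This is a contradiction for large $u$.
\end{proof}

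\end{document}
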